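\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title[$\Lambda$-Wright--Fisher processes at criticality]{$\Lambda$-Wright--Fisher processes with general selection: complete boundary classification and coexistence at criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

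\begin{abstract}
We classify the boundary points of two-type $\Lambda$-Wright--Fisher processes with frequency-dependent and environmental selection. For every finite measure $\Lambda\neq0$, a boundary point is attractive if and only if the logarithmic growth rate of the rare type is negative. This removes the integrability assumptions from a theorem of Cordero, Hummel and V\'echambre and settles the critical case of growth rate zero. If neither point is attractive, then either the process converges in law to a stationary distribution on $(0,1)$, or its heterozygosity tends to zero in probability. Both alternatives occur at criticality, so positive growth rates are not necessary for coexistence. We separate them by an exact integral test when the logarithmic jumps have an exponential moment, and by an exact series test, without any moment assumption, when no environmental shock favors the rare type. In particular, the coexistence problem is completely solved for models without environment.
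\end{abstract}

\subjclass[2020]{Primary 92D15, 60J25; secondary 60J76}
\keywords{$\Lambda$-Wright--Fisher process, selection, random environment, coexistence, Lamperti problem}
\maketitle

\section{Introduction}

A $\Lambda$-Wright--Fisher process $X$ records the frequency of one of two types in an infinite population in which a single individual can replace a macroscopic fraction of the others. The finite measure $\Lambda$ governs these neutral events. Selection acts through a drift $x(1-x)\sigma(x)$ and through environmental shocks of intensity $\mu$, each of which favors one of the types. The basic question is whether one type takes over or both persist.

For constant $\sigma$ and $\mu=0$, the answer depends on how $|\sigma|$ compares with $\int|\log(1-r)|r^{-2}\Lambda(\dd r)$; see \cite{DEP,Fou,Gri,BP}. Moment duality extends this to selection and shocks that always favor the same type \cite{GS,GSW}, and Bernstein duality treats polynomial $\sigma$ when neutral reproduction dominates \cite{CHS}. The most general classification is due to Cordero, Hummel and V\'echambre \cite[Thm.~2.1]{CHV1}. They introduced two constants $C_0$ and $C_1$, which are the growth rates of the logarithmic frequency of a rare type at the two boundary points. Under the assumption
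\begin{equation}\label{dust}
\int_{[0,1]}r^{-1}\Lambda(\dd r)<\infty,\qquad \Lambda(\{1\})=0,
\end{equation}
they showed that the signs of these constants determine the long-term behavior, and they discovered that the types coexist when both are positive. In \cite{CHV2} the same authors dealt with the case where \eqref{dust} fails, for polynomial $\sigma$. Rates of convergence in the coexistence regime were obtained in \cite{CV}, and multi-type models with polynomial drift are studied in \cite{Hum}.

Three restrictions remain in these results. If $C_0$ and $C_1$ have opposite signs, a logarithmic moment of order greater than one is required. Outside \eqref{dust}, the function $\sigma$ has to be a polynomial. Finally, the critical cases $C_0=0$ and $C_1=0$ are excluded. Our first result removes all three: a boundary point $b$ is attractive if and only if $C_b<0$.

One might then expect a stationary distribution on $(0,1)$ to exist exactly when $C_0>0$ and $C_1>0$. This is false. If $C_0=0$, the process $-\log X$ behaves at a high level $z$ like a centered L\'evy process with a small additional drift $-D(z)$, where
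\begin{equation}\label{D}
D(z):=\int_{(0,e^{-z}]}r^{-1}\Lambda(\dd r),\qquad z\ge0.
\end{equation}
The drift comes from neutral events that are smaller than the current frequency. It tends to zero, but it may do so slowly enough to make excursions near the boundary integrable. There is therefore a second phase transition inside the critical set, and most of the paper is devoted to locating it.

We work with Lyapunov functions for $X$ itself. Logarithms and small powers are standard test functions in the theory of stochastic persistence and extinction \cite{Ben,FS}. A correction comparable to $D$ was found for the block counting process of $\Lambda$-coalescents by Kersting, Schweinsberg and Wakolbinger \cite{KSW}; see also \cite{KW}. The critical case is a variant of Lamperti's problem of asymptotically zero drift \cite{Lam,DKW,GMPW}, and our series test is modeled on the criterion for storage processes in \cite{HR,BRT}. The Siegmund dual of \cite{CHV1} enters once, to show that $X$ forgets its initial value.

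\section{Main results}\label{s2}

Throughout, $\Lambda\neq0$ is a finite measure on $[0,1]$, $\mu$ is a measure on $(-1,1)$ with $\mu(\{0\})=0$ and $\int|r|\mu(\dd r)<\infty$, and $\sigma\in\mathcal C^1([0,1])$. Put $\nu(\dd r):=r^{-2}\Lambda(\dd r)$ on $(0,1]$. The process $X$ solves
\begin{align*}
\dd X_t={}&\sqrt{\Lambda(\{0\})X_t(1-X_t)}\,\dd W_t+\int_{(0,1]\times(0,1)}r\big(\1_{\{y\le X_{t-}\}}-X_{t-}\big)\tilde N(\dd t,\dd r,\dd y)\\
&+X_t(1-X_t)\sigma(X_t)\,\dd t+\int_{(-1,1)}rX_{t-}(1-X_{t-})S(\dd t,\dd r).
\end{align*}
Here $W$ is a Brownian motion, $N$ and $S$ are Poisson measures with intensities $\dd t\,\nu(\dd r)\,\dd y$ and $\dd t\,\mu(\dd r)$, the three are independent, and $\tilde N$ is the compensated version of $N$. The equation has a pathwise unique strong solution in $[0,1]$; see \cite{LP}, \cite[Lem.~3.2]{CHS} and \cite[Prop.~A.3]{CHV1}. The solution is a c\`adl\`ag strong Markov process, and it solves the martingale problem on $\mathcal C^2([0,1])$ for
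\begin{align*}
\cL F(x)={}&\tfrac12\Lambda(\{0\})x(1-x)F''(x)+\int\big[xF(x+r(1-x))+(1-x)F((1-r)x)-F(x)\big]\nu(\dd r)\\
&+x(1-x)\sigma(x)F'(x)+\int\big[F(x+rx(1-x))-F(x)\big]\mu(\dd r).
\end{align*}
Let $\bar\mu$ be the image of $\mu$ under $r\mapsto-r$. Then $1-X$ has parameters $(\Lambda,\bar\mu,-\sigma(1-\cdot))$, so every statement about the point $0$ has a mirror image about the point $1$.

\subsection{Boundary classification}
Following \cite{CHV1}, set
\begin{align*}
C_0&:=\sigma(0)+\int\log(1+r)\mu(\dd r)+\int_{[0,1]}\frac{\log(1-r)}{r^2}\Lambda(\dd r),\\
C_1&:=-\sigma(1)+\int\log(1-r)\mu(\dd r)+\int_{[0,1]}\frac{\log(1-r)}{r^2}\Lambda(\dd r),
\end{align*}
where the last integrand equals $-\infty$ at $r=0$ and $r=1$. Thus $C_0,C_1\in[-\infty,\infty)$, and both equal $-\infty$ if \eqref{dust} fails. A point $b\in\{0,1\}$ is \emph{attractive} if $\P_x(X_t\to b)>0$ for all $x\in(0,1)$, and \emph{repelling} if this probability is zero for all $x\in(0,1)$.

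\begin{theo}[Boundary classification]\label{thm:class}
A point $b\in\{0,1\}$ is attractive if $C_b<0$ and repelling if $C_b\ge0$. Moreover, for every $x\in(0,1)$, the following holds $\P_x$-almost surely.
\begin{enumerate}
\item[(0)] If $C_0<0\le C_1$, then $X_t\to0$.
\item[(1)] If $C_1<0\le C_0$, then $X_t\to1$.
\item[(2)] If $C_0<0$ and $C_1<0$, then $X_t$ converges to a limit in $\{0,1\}$.
\item[(3)] If $C_0\ge0$ and $C_1\ge0$, then $\liminf_{t\to\infty}X_t=0$ and $\limsup_{t\to\infty}X_t=1$.
\end{enumerate}
\end{theo}

\subsection{Coexistence}
Let $\tau_\delta:=\inf\{t\ge0:X_t\ge\delta\}$, and suppose that $C_0\ge0$. We call $0$ \emph{strongly repelling} if $\E_x[\tau_\delta]<\infty$ for some $0<x<\delta<1$, and \emph{weakly repelling} otherwise. The point $1$ is classified by applying this definition to $1-X$.

\begin{theo}[The recurrent regime]\label{thm:coex}
If $C_b>0$, then $b$ is strongly repelling. Suppose now that $C_0,C_1\ge0$, and let $x\in(0,1)$.
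\begin{enumerate}
\item If both boundary points are strongly repelling, then $X$ has a unique stationary distribution $\pi$ on $(0,1)$, and the law of $X_t$ under $\P_x$ converges weakly to $\pi$.
\item Otherwise no stationary distribution charges $(0,1)$, and $X_t(1-X_t)\to0$ in $\P_x$-probability. If $b$ is the only weakly repelling point, then $X_t\to b$ in $\P_x$-probability.
\end{enumerate}
\end{theo}

\subsection{Critical boundary points}\label{s23}
It remains to classify a critical point, which we take to be $0$. The \emph{signed tail} of a measure $M$ on $\R\setminus\{0\}$ is the function equal to $M((s,\infty))$ for $s>0$ and to $-M((-\infty,s))$ for $s<0$. Let $k^\Lambda$, $k^\mu$ and $k^\mu_z$, $z\geq 0$, be the signed tails of the images of $\nu$, $\mu$ and $\mu$ under, respectively,
\[
r\mapsto-\log(1-r),\qquad r\mapsto-\log(1+r),\qquad r\mapsto-\log(1+r(1-e^{-z})).
\]
Put $k:=k^\Lambda+k^\mu$ and $k_z:=k^\Lambda+k_z^\mu$. These functions vanish on $(-\infty,-\log2]$, and $|k_z|$ increases to $|k|$ as $z\to\infty$. The condition $C_0=0$ means that $k$ is integrable and $\int k(s)\dd s=\sigma(0)$. Define
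\[
v:=2\int sk(s)\dd s=\int\log^2(1-r)\nu(\dd r)+\int\log^2(1+r)\mu(\dd r)\in(0,\infty].
\]
As in \cite{CHV1}, large jumps are measured by
\[
w_\gamma(M):=\int_{(1/2,1)}|\log(1-r)|^{1+\gamma}M(\dd r),\qquad s_\gamma(M):=\int_{(1/2,1)}(1-r)^{-\gamma}M(\dd r).
\]

The first test allows shocks in both directions and any behavior of $\Lambda$ near $0$.

\begin{theo}[Integral test]\label{thm:int}
Let $C_0=0$ and $s_\gamma(\nu)+s_\gamma(\bar\mu)<\infty$ for some $\gamma>0$. The function $\phi(\theta):=\int(e^{\theta s}-1)k(s)\dd s$ is continuous and strictly increasing on $[0,\gamma)$, with $\phi(0)=0$. The point $0$ is strongly repelling if and only if, for $z_0$ large,
\begin{equation}\label{inttest}
\int_{z_0}^\infty\exp\Big(-\int_{z_0}^z\phi^{-1}(D(y))\,\dd y\Big)\dd z<\infty.
\end{equation}
\end{theo}

Since $\phi^{-1}(y)=2y/v+O(y^2)$ as $y\to0$, one may replace $\phi^{-1}(D(y))$ by $2D(y)/v$ whenever $\int_0^\infty D(y)^2\dd y<\infty$. The second test needs no moment assumption.

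\begin{theo}[Series test]\label{thm:series}
Let $C_0=0$ and $\mu((0,1))=0$. Then $\sigma(0)>0$, and $0$ is strongly repelling if and only if
\begin{equation}\label{sertest}
\sum_{n\ge1}\ \int_{0=z_0<z_1<\dots<z_n}\ \prod_{j=0}^{n-1}\frac{k_{z_j}(z_{j+1}-z_j)}{\sigma(0)+D(z_j)}\ \dd z_1\cdots\dd z_n<\infty.
\end{equation}
\end{theo}

For $\mu=0$ this applies to both boundary points. Together with Theorems \ref{thm:class} and \ref{thm:coex}, it gives a complete answer.

\begin{cor}[No environment]\label{cor:noenv}
Let $\mu=0$ and $\kappa:=\int_{[0,1]}|\log(1-r)|r^{-2}\Lambda(\dd r)$. A stationary distribution on $(0,1)$ exists if and only if either $\sigma(0)\wedge(-\sigma(1))>\kappa$, or
\[
\sigma(0)\wedge(-\sigma(1))=\kappa\quad\text{and}\quad\sum_{n\ge1}\E\Big[\prod_{j=0}^{n-1}\frac{\kappa}{\kappa+D(H_j)}\Big]<\infty,
\]
where $H$ is the random walk with $H_0=0$ and step density $k^\Lambda/\kappa$.
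\end{cor}

The last result covers heavy tails with shocks in both directions. For $\beta\in(0,1)$ let
\[
g(\beta):=\int_0^1\frac{(1+t)^\beta-1}{t^{1+\beta}}\,\dd t-\frac1\beta.
\]

\begin{theo}[Polynomial regimes]\label{thm:poly}
Let $C_0=0$.
\begin{enumerate}
\item Assume $w_1(\bar\mu)<\infty$. Then $0$ is strongly repelling if $\liminf_{z\to\infty}zD(z)>v/2$, and weakly repelling if $\limsup_{z\to\infty}zD(z)<v/2$.
\item Assume that $z^\beta D(z)\to d$ and $z^{1+\beta}k^\mu(z)\to c$ as $z\to\infty$, where $\beta\in(0,1)$ and $c,d\in[0,\infty)$. Then $0$ is strongly repelling if $w_\beta(\nu)<\infty$ and $c\,g(\beta)<d$. It is weakly repelling if $w_\beta(\nu)=\infty$ or $c\,g(\beta)>d$.
\end{enumerate}
\end{theo}

\begin{remark}[When positive growth rates are necessary]
Suppose that $\int r^{-1}|\log r|\Lambda(\dd r)$, $w_1(\mu)$ and $w_1(\bar\mu)$ are finite. Then $zD(z)\to0$, so a critical point is weakly repelling. A stationary distribution on $(0,1)$ therefore exists if and only if $C_0>0$ and $C_1>0$. This covers, for instance, Beta measures with dust when $\mu=0$.
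\end{remark}

\begin{remark}[Coexistence at zero growth rate]
Take $\mu=0$, $\Lambda(\dd r)=(\log r)^{-2}\1_{(0,1/e)}(r)\dd r$, and the balancing selection $\sigma(x)=\kappa(1-2x)$, with $\kappa$ as in Corollary \ref{cor:noenv}. Then $C_0=C_1=0$, $D(z)=1/z$ for $z\ge1$, and $v\le e^{-1}(1-e^{-1})^{-2}<1$. By Theorems \ref{thm:poly}(1) and \ref{thm:coex}, $X_t$ converges in law to a distribution on $(0,1)$.
\end{remark}

\begin{remark}[Severe shocks can protect a rare type]
We have $g(\beta)\le\beta/(1-\beta)-1/\beta<0$ for $\beta\le1/2$, while $g(\beta)\to\infty$ as $\beta\to1$. Hence, for $c>0$ and $\beta\le1/2$, a critical point can be strongly repelling even if $D$ vanishes eventually. The reason is that a shock cannot take the frequency from $x$ to below $x^2$, so $C_0$ overstates the harm done by the largest shocks. In particular, the moment assumptions on $\bar\mu$ in Theorems \ref{thm:int} and \ref{thm:poly}(1) cannot be dropped.
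\end{remark}

We now compare these results with earlier ones and say what they leave open.

\emph{Non-critical parameters.} Theorem \ref{thm:class}(2) is known under \eqref{dust} \cite[Thm.~2.1(2)]{CHV1}, and for polynomial $\sigma$ when \eqref{dust} fails \cite[Thm.~2.4]{CHV2}. Part (0) was proved in \cite{CHV1} for $C_1>0$, assuming $w_\gamma(\nu)+w_\gamma(\mu)<\infty$ for some $\gamma>0$, and likewise part (1). For $C_0,C_1>0$, Theorem \ref{thm:coex}(1) is \cite[Thm.~2.1(3)]{CHV1}.

\emph{Critical parameters.} For constant $\sigma$ and $\mu=0$, certain fixation at the threshold is covered by \cite{Gri}; see also \cite{GS} for one-directional selection. In many other stochastic population models, growth rate zero leads to extinction in time average \cite{NS}. To our knowledge, coexistence at criticality and the tests above are new for $\Lambda$-Wright--Fisher processes.

\emph{What is not settled.} Theorems \ref{thm:class} and \ref{thm:coex} hold for all parameters, but our explicit tests miss one situation. If $C_0=0$, $\mu((0,1))>0$ and $s_\gamma(\nu)+s_\gamma(\bar\mu)=\infty$ for every $\gamma>0$, we distinguish strong from weak repulsion only in the cases listed in Theorem \ref{thm:poly}. Also, if both points are weakly repelling, we do not determine how the law of $X_t$ is shared between them.

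\subsection{Organization of the paper}
Theorem \ref{thm:class} is proved in Section \ref{s3} and Theorem \ref{thm:coex} in Section \ref{s4}. Section \ref{s5} derives the three critical tests from a common criterion. The letter $K$ denotes a finite constant that may change from line to line.

\section{Attraction and repulsion: Proof of Theorem \ref{thm:class}}\label{s3}

We state one lemma for the interior and two for the boundary, deduce the theorem, and then prove the lemmas. First note that under \eqref{dust} the $r$-components of $N$ and $S$ are absolutely summable on bounded time intervals, so $X$ has bounded variation. Each jump multiplies $X$ and $1-X$ by at least $1-|r|>0$. Consequently,
\begin{equation}\label{inside}
\inf_{s\le t}X_s(1-X_s)>0\quad\P_x\text{-a.s., for all }t\ge0\text{ and }x\in(0,1),\text{ if \eqref{dust} holds.}
\end{equation}

\begin{lemme}[Interior]\label{lem:int}
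Let $0<\varepsilon<\delta<1$ and $T:=\inf\{t\geq 0:X_t\notin(\varepsilon,\delta)\}$. There is $\lambda>0$ such that, for all $x\in(\varepsilon,\delta)$,
\[
\E_x[T]\le e^\lambda\quad\text{and}\quad\P_x(X_T\le\varepsilon)\ge e^{-\lambda x}-e^{-\lambda\delta}.
\]
\end{lemme}

In particular, almost surely $X$ does not eventually stay in a compact subset of $(0,1)$. Applying the lemma with a slightly larger $\delta$ also gives
\begin{equation}\label{reach}
\inf_{x\le\delta}\P_x(X\text{ visits }[0,\varepsilon])>0\qquad\text{for all }\varepsilon,\delta\in(0,1).
\end{equation}

\begin{lemme}[Attraction]\label{lem:attr}
If $C_0<0$, there is $\varepsilon>0$ such that $\P_x(X_t\to0)\ge1/2$ for all $x\in[0,\varepsilon]$.
\end{lemme}

\begin{lemme}[Repulsion]\label{lem:rep}
If $C_0\ge0$, there is $\delta\in(0,1)$ such that $\P_x(\tau_\delta<\infty)=1$ for all $x\in(0,1)$. If $C_0>0$, then moreover $\E_x[\tau_\delta]<\infty$.
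\end{lemme}

\begin{proof}[Proof of Theorem \ref{thm:class}]
If $C_0<0$, then $0$ is attractive by \eqref{reach} and Lemma \ref{lem:attr}. If $C_0\ge0$, then \eqref{dust} holds, and by \eqref{inside} and Lemma \ref{lem:rep} the process visits $[\delta,1)$ at arbitrarily large times. Hence $0$ is repelling. The point $1$ is treated symmetrically.

Let $A$ be the event that $X$ converges to an attractive point. In case (2), Lemma \ref{lem:attr}, \eqref{reach} and their mirror images give $\inf_{x\in[0,1]}\P_x(A)>0$. In case (0), $X$ stays in $(0,1)$, and the mirror image of Lemma \ref{lem:rep} shows that it reaches $(0,1-\delta]$ almost surely, for a fixed $\delta>0$. So \eqref{reach} and Lemma \ref{lem:attr} give $\inf_{x\in(0,1)}\P_x(A)>0$. In both cases $\P_{X_n}(A)\to\1_A$ almost surely by L\'evy's zero--one law, and therefore $\P_x(A)=1$. Case (1) is symmetric.

In case (3), the argument used for case (0) shows that $\P_x(X\text{ visits }[0,\varepsilon])$ is bounded below on $(0,1)$, for each $\varepsilon>0$. Apply L\'evy's zero--one law to the event that such a visit occurs after time $n$. This event has probability one for every $n$ and $\varepsilon$, so $\liminf X_t=0$. Similarly $\limsup X_t=1$.
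\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:int}]
Let $F(x):=e^{-\lambda x}$ and $x\in(\varepsilon,\delta)$. By convexity, the terms of $\cL F(x)/F(x)$ involving $\sigma$ and $\mu$ are at least $-K\lambda$. The remaining terms are
\[
\tfrac12\Lambda(\{0\})\lambda^2x(1-x)+\int\big[xe^{-\lambda r(1-x)}+(1-x)e^{\lambda rx}-1\big]\nu(\dd r).
\]
The integrand is nonnegative by Jensen's inequality, and it is at least $(1-\delta)e^{\lambda r\varepsilon}-1$. As $\Lambda\neq0$, the displayed expression grows superlinearly in $\lambda$, uniformly in $x$. So $\cL F\ge F\ge e^{-\lambda}$ on $(\varepsilon,\delta)$ for large $\lambda$. Dynkin's formula gives $1\ge\E_x[F(X_{t\wedge T})]\ge F(x)+e^{-\lambda}\E_x[t\wedge T]$. Let $t\to\infty$, and note that $\E_x[F(X_T)]\le\P_x(X_T\le\varepsilon)+F(\delta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:attr}]
Let $p\in(0,1)$ and $F(x):=x^p$. By concavity, the $\nu$-integrand in $\cL F$ is nonpositive. If $\Lambda(\{0\})>0$, then $\cL F(x)/F(x)\to-\infty$ as $x\to0$. Otherwise, Fatou's lemma for $\nu$ and dominated convergence for $\mu$ give
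\[
\limsup_{x\to0}\frac{\cL F(x)}{pF(x)}\le\sigma(0)+\int\frac{(1+r)^p-1}p\mu(\dd r)+\int\frac{(1-r)^p-1}p\nu(\dd r).
\]
The right-hand side decreases to $C_0$ as $p\downarrow0$, by monotone convergence. In either case we can fix $p$ and $\delta \in (0,1)$ such that $\cL F\le0$ on $(0,\delta)$.

Since $F$ is not smooth at $0$, consider $F_a(x):=(x+a)^p$ for $a\in(0,1)$. Concavity gives $\cL F_a\le2(\|\sigma\|_\infty+\int|r|\mu(\dd r))$. Moreover $\cL F_a(0)=0$, and $\limsup_{a\to0}\cL F_a\le\cL F\le0$ on $(0,\delta)$ by Fatou's lemma. Letting $a\to0$ in Dynkin's formula, again with Fatou's lemma, yields $\E_x[X_{t\wedge\tau_\delta}^p]\le x^p$ for all $x$ and $t$. Thus $X^p_{t\wedge\tau_\delta}$ is a bounded supermartingale, and $\P_x(\tau_\delta<\infty)\le(x/\delta)^p$. On $\{\tau_\delta=\infty\}$ the process $X$ converges, and by Lemma \ref{lem:int} its limit is $0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rep}]
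Let $V(x):=-\log x$ and
\begin{equation}\label{ell}
\ell_r(x):=\log\big(1+r(1-x)/x\big).
\end{equation}
Since $x\ell_r(x)\le r$ and $C_0>-\infty$, the jump measure of $V(X)$ has a bounded first absolute moment. By \eqref{inside} and It\^o's formula, $V(X_t)-\int_0^t\cL V(X_s)\dd s$ is a local martingale. Using $\log(1+r(1-x))\ge(1-x)\log(1+r)$, we get
\begin{align*}
\cL V(x)&=-(1-x)\sigma(x)-\int\log(1+r(1-x))\mu(\dd r)-\int\big[(1-x)\log(1-r)+x\ell_r(x)\big]\nu(\dd r)\\
&\le-(1-x)C_0-x\Big(\int\ell_r(x)\nu(\dd r)-\|\sigma'\|_\infty\Big).
\end{align*}
The last integral tends to infinity as $x\to0$. Hence $\cL V\le-C_0/2$ on some interval $(0,\delta)$. If $C_0>0$, this gives $\E_x[\tau_\delta]\le2V(x)/C_0$. If $C_0=0$, then $V(X_{t\wedge\tau_\delta})$ is a nonnegative supermartingale, so its paths are bounded. On $\{\tau_\delta=\infty\}$ the process would then stay in a compact subset of $(0,1)$, which Lemma \ref{lem:int} rules out.
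\end{proof}

\section{The recurrent regime: Proof of Theorem \ref{thm:coex}}\label{s4}

The first sentence of the theorem is contained in Lemma \ref{lem:rep}. From now on in this section, $C_0,C_1\ge0$. Then \eqref{dust} holds, and we use the following results of \cite{CHV1}, which are valid under \eqref{dust} alone.

\begin{enumerate}
\item[(F1)] The semigroup $(P_t)$ of $X$ is Feller, and solutions driven by the same noise preserve their initial order \cite[Props.~A.3, A.4]{CHV1}.
\item[(F2)] There is a c\`adl\`ag strong Markov process $Y$ on $[0,1]$, driven by $N$ and $S$, such that $\P_x(X_t\ge y)=\P_y(Y_t\le x)$ for all $x,y\in[0,1]$ and $t\geq 0$ \cite[Thm.~2.5, Prop.~A.6]{CHV1}.
\item[(F3)] At each jump $(t,r,y)$ of $N$ for which $(Y_{t-},r,y)$ lies in a certain fixed set, $Y$ restarts from a fixed law $\cV$ on $(0,1)$, independently of the past. These renewal times are locally finite. If $\mathscr R$ is the first of them, then for each compact $A\subset(0,1)$ there are $t_A,c_A>0$ such that $\P_y(\mathscr R\le t_A)\ge c_A$ for all $y\in A$ \cite[Sect.~2.3, Prop.~5.2]{CHV1}.
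\end{enumerate}

The proof rests on two propositions.

\begin{prop}[Loss of memory]\label{prop:forget}
For $x,x'\in(0,1)$ and $F\in\mathcal C([0,1])$, we have $P_tF(x)-P_tF(x')\to0$ as $t\to\infty$.
\end{prop}

\begin{prop}[Strong repulsion and tightness]\label{prop:tight}
If $0$ is strongly repelling, there is $x\in(0,1)$ such that $\lim_{\varepsilon\to0}\sup_t\P_x(X_t\le\varepsilon)=0$. If $X$ has a stationary distribution on $(0,1)$, then $0$ is strongly repelling.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:coex}]
Let $\rho$ be the weak limit of the laws of $X_{t_n}$ under $\P_x$, along some sequence $t_n\to\infty$. By Proposition \ref{prop:forget}, the same limit is obtained from every starting point in $(0,1)$. The Feller property, \eqref{inside} and dominated convergence give
\[
\rho(P_sF)=\lim_n\E_x[P_{t_n}F(X_s)]=\rho(F),\qquad F\in\mathcal C([0,1]).
\]
So $\rho$ is stationary. By Proposition \ref{prop:tight}, it has no atom at a strongly repelling point.

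If both points are strongly repelling, $\rho$ is a stationary distribution on $(0,1)$. For any such distribution $\pi$, we have $P_tF(x)-\pi(F)=\int(P_tF(x)-P_tF(x'))\pi(\dd x')\to0$. This proves (1).

The sets $(0,1)$ and $\{0,1\}$ are both invariant, so the restriction of a stationary distribution to $(0,1)$ is an invariant measure. If some boundary point is weakly repelling, this restriction vanishes by Proposition \ref{prop:tight}. Every limit point $\rho$ is then carried by the weakly repelling boundary points, which proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forget}]
We first show that $\E_\cV[\mathscr R]=\infty$. If not, the cycle formula $\pi_Y(\cdot):=\E_\cV[\int_0^{\mathscr R}\1_{\{Y_s\in\cdot\}}\dd s]/\E_\cV[\mathscr R]$ defines a stationary distribution of $Y$ with $\pi_Y((0,1))>0$. As in \cite[Sect.~3.4]{CHV1}, the function $G(x):=\pi_Y([0,x])$ is then harmonic for $X$, because (F2) gives
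\[
\E_x[G(X_t)]=\int\P_y(Y_t\le x)\pi_Y(\dd y)=G(x).
\]
The bounded martingale $G(X_t)$ converges almost surely along the rationals. Since $G(1-)>G(0+)$, this contradicts Theorem \ref{thm:class}(3).

The times in (F3) thus form a delayed renewal process that either terminates or has increments of infinite mean. By Blackwell's theorem \cite[Ch.~XI]{Fel}, the expected number of renewals in $(t,t+t_A]$ tends to zero. By (F3), this number is at least $c_A\P_y(Y_t\in A)$. Hence $\P_y(Y_t\in A)\to0$ for every compact $A\subset(0,1)$. For $F\in\mathcal C^1([0,1])$ and $x<x'$, (F2) now gives
\[
P_tF(x')-P_tF(x)=\int_0^1F'(y)\,\P_y(x<Y_t\le x')\,\dd y\longrightarrow0.
\]
The general case follows by uniform approximation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
Suppose that $x<\delta$ and $\E_x[\tau_\delta]<\infty$. Let $\underline X$ start at $x$, use the same noise as $X$, and be reset to $x$ whenever it enters $[\delta,1)$. By (F1), $\underline X\le X$. The reset times, together with time $0$, form a renewal process. Its renewal measure $U$ gives mass at most $U([0,1])<\infty$ to each interval of length one. Decomposing at the last reset,
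\begin{align*}
\P_x(X_t\le\varepsilon)&\le\int_{[0,t]}\P_x(\tau_\delta>t-s,\ X_{t-s}\le\varepsilon)\,U(\dd s)\\
&\le U([0,1])\sum_{n\ge0}\P_x\Big(\tau_\delta>n,\ \inf_{s\le n+1}X_s\le\varepsilon\Big).
\end{align*}
The last bound does not depend on $t$. It tends to zero with $\varepsilon$, by \eqref{inside} and dominated convergence.

Now let $\pi$ be stationary on $(0,1)$. Choose $0<x<\delta$ with $\pi([\delta,1))>0$. By Theorem \ref{thm:class}(3) and right-continuity, there is a rational $h>0$ with $p:=\P_\pi(X_0\ge\delta,X_h\le x)>0$. The numbers $\P_\pi(X_0\ge\delta,\ X_h,\dots,X_{nh}<\delta)$, $n\ge1$, have sum at most one. Indeed, after shifting time by $-nh$ they become probabilities of disjoint events for the two-sided stationary process. By (F1), the $n$th of them is at least $p\,\P_x(\tau_\delta>(n-1)h)$. Hence $\E_x[\tau_\delta]<\infty$.
\end{proof}

\section{The critical case: Proofs of Theorems \ref{thm:int}, \ref{thm:series} and \ref{thm:poly}}\label{s5}

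In this section $C_0=0$, and $x$ always stands for $e^{-z}$. It is convenient to describe a test function of $Z:=-\log X$ by its derivative. Let $\cU$ be the set of continuous nondecreasing functions $u:[0,\infty)\to[0,\infty)$, and define
\begin{equation}\label{G}
\cG u(z):=\int u(z+s)k_z(s)\dd s-(\sigma(0)+D(z))u(z).
\end{equation}
Call a function $\eta\ge0$ \emph{negligible} if $\sum_{n\geq 0}\sup_{[n,n+1]}\eta<\infty$. All three theorems follow from the next criterion, which is proved in Section \ref{s54}.

\begin{prop}[Criterion]\label{prop:crit}
Let $a>0$, let $z_0\ge1$, and let $\eta$ be negligible.
\begin{enumerate}
\item Suppose that $u\in\cU$ is locally Lipschitz on $[z_0,\infty)$, and that $u'\le Ku$ a.e.\ and $\cG u\le-a+\eta u$ on this interval. Then $0$ is strongly repelling.
\item Suppose that $u_n\in\cU$ are bounded functions such that $u_n(z_0)\to\infty$ and $\cG u_n\ge-a-\eta u_n$ on $[z_0,\infty)$. Then $0$ is weakly repelling.
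\end{enumerate}
\end{prop}

We shall repeatedly use that if $M$ has signed tail $k^M$ and $f'=u$, then
\begin{equation}\label{parts}
\int(f(z+s)-f(z))M(\dd s)=\int u(z+s)k^M(s)\dd s.
\end{equation}
Since $\Lambda\neq0$, we can also fix $s_0\in(0,1)$ such that $c_0:=\int_{s_0}^\infty k^\Lambda(s)\dd s>0$.

\subsection{Proof of Theorem \ref{thm:int}: the integral test}
The assumption gives $\int e^{\gamma|s|}|k(s)|\dd s<\infty$. Since $sk(s)\ge0$, the stated properties of $\phi$ follow. Let $q:=1\wedge(\gamma/2)$. Choose $z_0\ge1$ with $D(z_0)\le\phi(q)$, and put $\theta(z):=\phi^{-1}(D(z\vee z_0))$ for $z\in\R$. This function is nonincreasing, with values in $[0,q]$. Let $\vartheta$ be either $\theta$ or $\theta\vee(1/n)$, where $n\ge1/q$, and set
\[
u(z):=\int_0^\infty\exp\Big(-\int_z^{z+y}\vartheta(t)\dd t\Big)\dd y.
\]
If $u$ is finite, then $u\in\cU$ and $u'=\vartheta u-1\le qu$ a.e. We claim that in this case, for $z\ge z_0$,
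\begin{equation}\label{claim}
\big|\cG u(z)-\big(\phi(\vartheta(z))-D(z)\big)u(z)+a(z)\big|\le\eta(z)u(z),\qquad a_1\le a(z)\le a_2,
\end{equation}
where the constants $a_1,a_2>0$ and the negligible function $\eta$ do not depend on the choice of $\vartheta$.

The claim implies the theorem. If \eqref{inttest} holds, take $\vartheta=\theta$. Then $u$ is finite and $\phi(\vartheta)=D$, so Proposition \ref{prop:crit}(1) applies. If \eqref{inttest} fails, take $\vartheta=\theta\vee(1/n)$. Then $\phi(\vartheta)\ge D$, the corresponding function $u_n$ is bounded by $n$, and $u_n(z_0)\to\infty$ by monotone convergence. So Proposition \ref{prop:crit}(2) applies.

To prove \eqref{claim}, we first replace $k_z$ by $k$. By \eqref{parts} and $u'\le qu$, this changes $\cG u(z)$ by at most
\[
u(z)\int\big(1\vee(1+r)^{-q}\big)\Big|\log\frac{1+r(1-x)}{1+r}\Big|\mu(\dd r).
\]
The absolute value of the logarithm is at most $2|r|x$ for $r\ge-1/2$, and at most $q^{-1}x^q(1+r)^{-q}$ for $r<-1/2$. As $s_{2q}(\bar\mu)<\infty$, the change is at most $Ke^{-qz}u(z)$.

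Next, for $s$ of either sign,
\[
u(z+s)=u(z)\exp\Big(\int_z^{z+s}\vartheta\Big)-\int_0^s\exp\Big(\int_{z+t}^{z+s}\vartheta\Big)\dd t.
\]
Multiply by $k(s)$ and integrate. The second term contributes $-a(z)$, where $a(z)$ lies between $a_1:=\int e^{-q|s|}sk(s)\dd s$ and $a_2:=\int e^{q|s|}sk(s)\dd s$. Since $\int k=\sigma(0)$, the first term contributes $(\phi(\vartheta(z))+\sigma(0))u(z)$, up to an error of at most $\eta_1(z)u(z)$, where
\[
\eta_1(z):=\int e^{q|s|}\big(\theta(z-|s|)-\theta(z+|s|)\big)sk(s)\dd s.
\]
Here we used that the increments of $\vartheta$ are bounded by those of $\theta$. Finally, by telescoping, $\sum_n(\theta(n-|s|)-\theta(n+1+|s|))\le(2|s|+2)q$. Thus $\eta_1$ is negligible, and \eqref{claim} holds with $\eta(z):=\eta_1(z)+Ke^{-qz}$.\qed

\subsection{Proof of Theorem \ref{thm:series}: the series test}
Here $k_z$ is nonnegative, vanishes on $(-\infty,0)$, and increases with $z$. In particular $0<\int k_z\le\int k=\sigma(0)$. Define
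\[
h(z):=\frac1{\sigma(0)+D(z)},\qquad\cK u(z):=h(z)\int_0^\infty u(z+s)k_z(s)\dd s.
\]
The function $h$ is nondecreasing and lies between two positive constants. The operator $\cK$ maps nonnegative nondecreasing functions to functions of the same kind, and $\cK1\le1$. The series in \eqref{sertest} equals $\sum_{n\ge1}\cK^n1(0)$. It therefore converges if and only if $u:=\sum_{n\ge0}\cK^nh$ is finite at $0$. For nonnegative functions $\psi$ and for $z,t\ge0$, the monotonicity of $k_z$ and $D$ gives
\begin{equation}\label{shift}
\cG[\psi(\cdot+t)](z)\le\cG\psi(z+t),
\end{equation}
where $\cG$ is still defined by \eqref{G}.

Suppose that $u(0)<\infty$. From $u=h+\cK u$ we get $u(z)\ge h(0)c_0u(z+s_0)$. So $u$ is finite everywhere, $u(z+1)\le Ku(z)$, and $\cG u=-1$. The average $\tilde u(z):=\int_0^1u(z+t)\dd t$ belongs to $\cU$ and satisfies $\tilde u'\le K\tilde u$ a.e. By \eqref{shift}, $\cG\tilde u\le-1$. Hence $0$ is strongly repelling.

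Suppose that $u(0)=\infty$. The partial sums $u_n:=\sum_{j<n}\cK^jh$ are bounded and nondecreasing. They satisfy $u_n\le h+\cK u_n$, that is, $\cG u_n\ge-1$. Put $\tilde u_n(z):=\int_0^1u_n((z-t)\vee0)\dd t$. Then $\tilde u_n\in\cU$ and $\tilde u_n(1)\ge u_n(0)\to\infty$. By \eqref{shift}, $\cG\tilde u_n\ge-1$ on $[1,\infty)$. Hence $0$ is weakly repelling.\qed

\subsection{Proof of Theorem \ref{thm:poly}: polynomial regimes}
Put $R(z):=\int(k^\mu-k^\mu_z)(s)\dd s$ and $\Delta:=D+R$. Since $\int k=\sigma(0)$,
\begin{equation}\label{Gincr}
\cG u(z)=\int(u(z+s)-u(z))k_z(s)\dd s-\Delta(z)u(z).
\end{equation}
For $u\in\cU$ the integrand is nonnegative. Using \eqref{parts} with the function $s\mapsto\log(1+x(e^s-1))$, we find
\[
R(z)=\int\log\frac{1+r(1-x)}{1+r}\mu(\dd r)=\int\frac{e^{s-z}}{1-x+e^{s-z}}k^\mu(s)\dd s.
\]
For $z\ge1$, the last fraction differs from $\1_{\{s>z\}}$ by at most $2e^{-|s-z|}$. Therefore
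\[
R(z)=\int_z^\infty k^\mu(s)\dd s+O\big(k^\mu(z/2)+e^{-z/2}\big).
\]
In case (1) we set $\beta:=1$. There $\int sk^\mu(s)\dd s<\infty$, so $z\Delta(z)=zD(z)+o(1)$. In case (2) we obtain $z^\beta\Delta(z)\to d+c/\beta$.

The identity $1+r(1-x)=(1+r)(1-x)+x$ shows that $k_z^\mu(s)=0$ for $s\ge z$, and that $k^\mu(s+\log2)\le k_z^\mu(s)\le k^\mu(s)$ for $0<s\le z-\log2$. In case (2) it follows that
\begin{equation}\label{scale}
z^{1+\beta}k_z^\mu(tz)\longrightarrow c\,t^{-1-\beta},\qquad t\in(0,1).
\end{equation}

\emph{Strong repulsion.} Take $u(z):=z^\beta$. In case (1), \eqref{Gincr} gives $\cG u(z)\le v/2-z\Delta(z)$. In case (2), assume $w_\beta(\nu)<\infty$, that is, $\int s^\beta k^\Lambda(s)\dd s<\infty$. The contribution of $k^\Lambda$ to the integral in \eqref{Gincr} then tends to zero by dominated convergence. The contribution of $k_z^\mu$ on $\{s\le1\}$ is $O(z^{\beta-1})$. What remains is
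\[
\int_{1/z}^1\big((1+t)^\beta-1\big)z^{1+\beta}k_z^\mu(tz)\dd t,
\]
whose integrand is at most $Kt^{-\beta}$. By \eqref{scale}, $\cG u(z)\to c\,g(\beta)-d$. In both cases our hypotheses give $\limsup_{z\to\infty}\cG u(z)<0$, and Proposition \ref{prop:crit}(1) applies.

\emph{Weak repulsion.} Under each of the hypotheses for weak repulsion, there are $K_0<\infty$ and $z_0\ge1$ such that $|\Delta(z)|\le K_0z^{-\beta}$ for $z\ge z_0$. For $p\in(0,\beta)$ let
\[
I_p(z):=\int_{s\le z}\big((z+s)^p-z^p\big)k_z(s)\dd s.
\]
By Fatou's lemma, $\liminf_{z\to\infty}z^{\beta-p}I_p(z)$ is at least $pv/2$ in case (1), and at least $c\int_0^1((1+t)^p-1)t^{-1-\beta}\dd t$ in case (2). Suppose that $\limsup zD(z)<v/2$ or $c\,g(\beta)>d$, respectively. Taking $p$ close to $\beta$ and enlarging $z_0$, we get $I_p(z)\ge z^p\Delta(z)$ for $z\ge z_0$. Let $u_n(z):=n^{\beta-p}(z\wedge n)^p$. By \eqref{Gincr}, $\cG u_n(z)\ge0$ for $z_0\le z\le n/2$, while $\cG u_n(z)\ge-K_0(n/z)^\beta\ge-2K_0$ for $z\ge z_0\vee(n/2)$. Proposition \ref{prop:crit}(2) applies.

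Finally, suppose that $w_\beta(\nu)=\infty$ in case (2). The function
\[
Q_n(z):=\int\big(((z+s)\wedge n)^\beta-(z\wedge n)^\beta\big)k^\Lambda(s)\dd s
\]
is nonincreasing in $z$ by concavity. For fixed $z$ it tends to infinity with $n$. Choose $A_n\to\infty$ so slowly that $Q_n(A_n^{1/\beta})\ge K_0A_n$ for large $n$, and let $u_n(z):=A_n+(z\wedge n)^\beta$. For $z\ge z_0$,
\[
\cG u_n(z)\ge Q_n(z)-K_0-K_0A_nz^{-\beta}\ge-2K_0,
\]
as one sees by separating $z\le A_n^{1/\beta}$ from $z>A_n^{1/\beta}$. Proposition \ref{prop:crit}(2) applies again.\qed

\subsection{Proof of Proposition \ref{prop:crit}}\label{s54}
We compare $\cG$ with the generator of $Z$, and then absorb the error by means of a bounded multiplier. Dividing the test functions by $a$, we may assume that $a=1$.

Let $\mathbf k_z$ be the signed tail of the jump measure of $Z$ at level $z$. As noted in the proof of Lemma \ref{lem:rep}, $\sup_z\int|\mathbf k_z(s)|\dd s<\infty$. If $f\in\mathcal C^1([0,\infty))$ and $f'=u$, then by \eqref{parts} the generator of $Z$ maps $f$ to
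\[
\cB u(z):=\int u(z+s)\mathbf k_z(s)\dd s-(1-x)\sigma(x)u(z).
\]

\emph{Step 1: comparison of $\cB$ and $\cG$.} Let $u\in\cU$ and $z\ge1$, with $\cG u(z)<\infty$. Write $\ell_r=\ell_r(x)$ as in \eqref{ell}. Neutral events move $Z$ by $-\log(1-r)$ at rate $(1-x)\nu(\dd r)$, and by $-\ell_r$ at rate $x\nu(\dd r)$. Hence
\begin{equation}\label{diff}
\cB u(z)-\cG u(z)=-xL+\big(\sigma(0)-(1-x)\sigma(x)\big)u(z)+D(z)u(z)-J,
\end{equation}
where
\[
L:=\int u(z+s)k^\Lambda(s)\dd s,\qquad J:=x\int\big(f(z)-f(z-\ell_r)\big)\nu(\dd r).
\]
Introduce
\[
\eta_0(z):=e^{-z}+\int r\,e^{-|z+\log r|/2}\nu(\dd r).
\]
This function is integrable by \eqref{dust}, and $\eta_0(z+s)\le e^{|s|}\eta_0(z)$. So it is negligible.

The second term on the right of \eqref{diff} is bounded in absolute value by $Kxu(z)$. Since $u$ is nondecreasing, \eqref{G} gives $0\le L\le\cG u(z)+Ku(z)$. We have $x\ell_r\le r$, and also $x\ell_r\le\sqrt{rx}$ because $\log(1+y)\le\sqrt y$. Using the first bound for $r\le x$ and the second for $r>x$, we get $J\le(D(z)+\eta_0(z))u(z)$. Therefore
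\begin{equation}\label{lower}
\cB u(z)\ge(1-x)\cG u(z)-K\eta_0(z)u(z),
\end{equation}
with $K$ independent of $u$.

Assume in addition that $u'\le Ku$ on $[z-1,z]$. For $r\le x$ we have $\ell_r\le r/x\le1$, so $f(z)-f(z-\ell_r)\ge(\ell_r-K\ell_r^2)u(z)$. Also $x\ell_r\ge r(1-x)-r^2/(2x)$. Discarding the nonnegative contribution of $r>x$, we obtain
\[
J\ge u(z)\int_{(0,x]}\big(r-rx-Kr^2/x\big)\nu(\dd r)\ge\big(D(z)-K\eta_0(z)\big)u(z).
\]
Consequently,
\begin{equation}\label{upper}
\cB u(z)\le\cG u(z)+K\eta_0(z)u(z).
\end{equation}
After enlarging $\eta$ and $z_0$, we may thus assume that on $[z_0,\infty)$ we have $\cB u\le-1+\eta u$ in case (1), and $\cB u_n\ge-1-\eta u_n$ in case (2).

\emph{Step 2: absorbing the error.} Let $\eta^*$ be the step function equal to $\sup\{\eta(y):y\ge0,\ |y-n|\le1\}$ on $[n,n+1)$. It is integrable, and $\int_z^{z+s_0}\eta^*\ge s_0\eta(z)$. Define
\[
m_\pm(z):=\exp\Big(\pm\frac4{c_0s_0}\int_z^\infty\eta^*(y)\dd y\Big).
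\]
Then $m_+\ge1$ is nonincreasing, $m_-\le1$ is nondecreasing, and both lie between positive constants. Since $\int_z^{z+s_0}\eta^*\to0$, there is $z_1\ge z_0$ such that
\[
|m_\pm(z+s_0)-m_\pm(z)|\ge2c_0^{-1}\eta(z)m_\pm(z),\qquad z\ge z_1.
\]
For $u\in\cU$ and $m=m_\pm$,
\[
\cB(um)(z)-m(z)\cB u(z)=\int u(z+s)\big(m(z+s)-m(z)\big)\mathbf k_z(s)\dd s.
\]
As $\mathbf k_z(s)$ has the sign of $s$, the integrand is everywhere nonpositive for $m_+$ and everywhere nonnegative for $m_-$. Keep only $s\ge s_0$, where $\mathbf k_z(s)\ge k^\Lambda(s)/2$ and $u(z+s)\ge u(z)$. The integral then has absolute value at least $\eta(z)u(z)m(z)$. So, on $[z_1,\infty)$,
\begin{equation}\label{final}
\cB(um_+)\le-m_+\le-1\ \text{ in case (1)},\qquad\cB(u_nm_-)\ge-m_-\ge-1\ \text{ in case (2)}.
\end{equation}

\emph{Step 3: conclusion.} Let $z>z_2\ge z_1$, $x=e^{-z}$ and $\tau:=\tau_{e^{-z_2}}$.

In case (1), let $f(y):=\int_0^yum_+\geq 0$. The hypothesis on $\cG u$ implies that $\int u(y+s)|\mathbf k_y(s)|\dd s$ is locally bounded for $y\ge z_1$. By \eqref{inside}, It\^o's formula and \eqref{final}, the process $f(Z_{t\wedge\tau})+t\wedge\tau$ is a nonnegative local supermartingale. Hence $\E_x[\tau]\le f(z)<\infty$, and $0$ is strongly repelling.

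In case (2), let $f_n(y):=\int_0^yu_nm_-$, and suppose that $\E_x[\tau]<\infty$. Since $u_n$ is bounded, the total variation of $f_n(Z)$ on $[0,\tau]$ has expectation at most $K\|u_n\|_\infty\E_x[\tau]$. So Dynkin's formula holds at time $\tau$, and \eqref{final} gives
\[
f_n(z)-\E_x[\tau]\le\E_x[f_n(Z_\tau)]\le f_n(z_2).
\]
Thus $\E_x[\tau]\ge(z-z_2)m_-(0)u_n(z_0)$ for all $n$, which is impossible. We have shown that $\E_x[\tau_\delta]=\infty$ whenever $0<x<\delta\le e^{-z_1}$. For $\delta>e^{-z_1}$ and $0<x<\delta$, Lemma \ref{lem:int} shows that $X$ lies below $e^{-z_1}$ at some time before $\tau_\delta$ with positive probability. By the strong Markov property, $\E_x[\tau_\delta]=\infty$ in this case too. Hence $0$ is weakly repelling.\qed

\end{document}
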